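\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nehari's theorem for vector-valued spaces in $\C^d$]{Nehari's theorem for vector-valued Fock, Bergman and Hardy spaces in $\C^d$}
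\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Nehari--Page theorem in the unit ball of $\C^d$: every bounded small Hankel operator on the vector-valued Hardy space has a bounded operator-valued symbol. Equivalently, every trace class valued $H^1$ function is a product of two Hilbert--Schmidt valued $H^2$ functions. We then determine all radial measures on $\C^d$ for which the same holds. They include all radial Bergman weights and all convex radial Fock weights.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Hankel operators starts from Nehari's theorem \cite{Ne}, according to which a bounded Hankel operator on the Hardy space of the disc has a bounded symbol. This result has two classical extensions. Page \cite{Pa} proved it for functions with values in a Hilbert space, where it is dual to Sarason's factorization of trace class valued $H^1$ functions \cite{Sa} (see also \cite{Pe}). Coifman, Rochberg and Weiss \cite{CRW} proved it for scalar functions in the unit ball of $\C^d$. As far as we know, it has remained undecided whether the theorem holds for vector-valued functions of several variables. We show that it does, and we settle the same question for every radially weighted Fock or Bergman space.

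Bommier-Hato and Constantin \cite{BC}, building on the work of Seip and Youssfi \cite{SY}, described the bounded big Hankel operators with anti-holomorphic symbols on vector-valued Fock spaces with regular radial weights in $\C^d$. The answer is a Bloch condition or, equivalently, a mean oscillation condition given by the Berezin transform. Small Hankel operators on standard Fock and Bergman spaces also obey pointwise criteria \cite{JPR,AC}. No such description can cover all radial measures. On the Hardy space of the disc, the corresponding mean oscillation conditions on an operator-valued symbol do not imply boundedness \cite{NPTV}. This also blocks the route through BMO taken in \cite{CRW}. The one-variable proofs, by outer functions or commutant lifting, produce a symbol whose norm equals that of the operator. For $d\ge2$ this is impossible even in the scalar case, as the symbol $\bar z_1$ shows.

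Our setting is the following. A \emph{radial measure} is a unitarily invariant positive Borel measure $\mu$ on $\C^d$, not concentrated at the origin, with finite moments
$$m_t=\int_{\C^d}|z|^t\,d\mu(z),\qquad t\ge0 .$$
For a Banach space $X$, we let $\cF^p_\mu(X)$ be the closure in $L^p(\mu;X)$ of the holomorphic polynomials with coefficients in $X$. Radial weights on $\C^d$ give Fock spaces, and radial weights on the unit ball $\B$ give Bergman spaces. The normalized surface measure $\sigma$ of the sphere $\Sp$ gives the Hardy space $H^p(X)$. The only characteristic of $\mu$ that will matter is
$$\kappa(\mu):=\sup_{n\ge0}\frac{(m_{2n}\,m_{2n+2})^{1/2}}{m_{2n+1}}\in[1,\infty].$$
Clearly $\kappa(\sigma)=1$. Moreover, $\kappa(\mu)$ is finite whenever $\mu$ has compact support, and $\kappa(\mu)^2\le3/2$ for all convex radial Fock weights, in particular for those of \cite{BC,SY} (see Remark \ref{examples}).

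Let $\cH$ be a separable Hilbert space. We write $\cL(\cH)$ and $\cK(\cH)$ for the bounded and the compact operators, and $\cS^1$ and $\cS^2$ for the trace class and the Hilbert--Schmidt class. Put $\omega_\alpha=\int|z^\alpha|^2d\mu$. Given a formal power series $T(z)=\sum_\alpha T_\alpha z^\alpha$ with coefficients in $\cL(\cH)$, the \emph{small Hankel operator} $h_{T^*}$ is defined as a form by
\begin{equation}\label{hankel}
\la h_{T^*}(z^\alpha x),\bar z^\beta y\ra_{L^2(\mu;\cH)}=\omega_{\alpha+\beta}\,\la T_{\alpha+\beta}^*x,y\ra,\qquad x,y\in\cH .
\end{equation}
It is called bounded if this form is given by a bounded operator from $\cF^2_\mu(\cH)$ to the closure of the anti-holomorphic polynomials. If $\Phi:\C^d\to\cL(\cH)$ is bounded and weakly measurable, its projection $P_\mu\Phi$ is the series with coefficients $\omega_\alpha^{-1}\int\Phi\,\bar z^\alpha d\mu$. For $T=P_\mu\Phi$, the function $h_{T^*}f$ is the orthogonal projection of $\Phi^*f$ onto the anti-holomorphic functions.

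Here is our main result.

\begin{theorem}\label{boundedness}
Let $\mu$ be a radial measure with $\kappa(\mu)<\infty$, for instance $\mu=\sigma$. For a power series $T$ with coefficients in $\cL(\cH)$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $h_{T^*}$ is bounded on $\cF^2_\mu(\cH)$;
\item[$(b)$] $T=P_\mu\Phi$ for a bounded, weakly measurable function $\Phi:\C^d\to\cL(\cH)$;
\item[$(c)$] the functional $\sum_\alpha F_\alpha z^\alpha\mapsto\sum_\alpha\omega_\alpha\tr(T_\alpha^*F_\alpha)$, defined on polynomials, is bounded on $\cF^1_\mu(\cS^1(\cH))$.
\end{enumerate}
Moreover, with a constant $C_d$ that depends only on $d$,
$$\|h_{T^*}\|\le\min\{\|\Phi\|_{L^\infty(\mu)}:\ P_\mu\Phi=T\}\le C_d\,\kappa(\mu)\,\|h_{T^*}\| .$$
Already for $\cH=\C$, the factor $C_d\,\kappa(\mu)$ cannot be replaced by a number smaller than $\kappa(\mu)$, and if $\kappa(\mu)=\infty$, then $(a)$ does not imply $(b)$.
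\end{theorem}

We obtain it by duality from a factorization theorem.

\begin{theorem}\label{factorization}
Let $\mu$ be a radial measure with $\kappa(\mu)<\infty$. Every $F\in\cF^1_\mu(\cS^1(\cH))$ can be written as $F=GK$, where $G\in\cF^2_\mu(\cS^2(\ell^2,\cH))$, $K\in\cF^2_\mu(\cS^2(\cH,\ell^2))$ and
$$\|G\|_{L^2(\mu;\cS^2)}\|K\|_{L^2(\mu;\cS^2)}\le C_d\,\kappa(\mu)\,\|F\|_{L^1(\mu;\cS^1)} .$$
In particular, if $\dim\cH=\infty$, then in the unit ball of $\C^d$
$$H^1(\cS^1(\cH))=H^2(\cS^2(\cH))\cdot H^2(\cS^2(\cH)).$$
\end{theorem}

For $\cH=\C$ and $\mu=\sigma$, the factors are a row and a column, and we recover the weak factorization of \cite{CRW}. Scalar factors need not exist when $d\ge2$ \cite{Go}. What is at stake is the independence of the constant from $\dim\cH$.

In Theorem \ref{compactness} we deduce the corresponding description of compact Hankel operators. The scalar results of \cite{CRW} also show that the big and the small Hankel operator with the same anti-holomorphic symbol are simultaneously bounded on $H^2$. Proposition \ref{big} shows that this part of the scalar theory fails for operator-valued symbols when $d\ge2$.

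The main difficulty lies in the Hardy space. A factorization $F=GK$ exhibits $F$ as a corner of the positive matrix $\xi\xi^*$, where $\xi$ is the column with entries $G$ and $K^*$. Pointwise, the cheapest positive matrix with this corner has diagonal entries $|F^*|$ and $|F|$. We show that the complex Hessian of this matrix is controlled \emph{in trace norm} by the Hessian of the scalar function $\tr|F|$. The matrix is therefore pluriharmonic up to a summable error. We then build $\xi$ one scale at a time, so that $\xi\xi^*$ follows the Berezin transform of this matrix to first order. All remaining errors are quadratic, and they are absorbed by adjoining new columns to $\xi$.

Several earlier ideas enter the proof. The use of $\log\det$ to control derivatives of a matrix function in a dimension-free way is familiar from the work of Treil and Wick on the corona problem \cite{TW}. Haagerup and Pisier \cite{HP} derived convexity properties of the trace norm from factorization, and we go in the opposite direction. The construction by scales with quadratic errors is in the spirit of Uchiyama \cite{Uc}. The passage to general radial measures uses a frequency splitting that goes back to Rochberg \cite{Ro}, and a block decomposition of the kind found in \cite{HL}. For scalar factorization in weighted Bergman spaces we refer to \cite{KR,PZ}, and for recent work on scalar Hankel operators in several variables to \cite{LW,LWZ}. The Hardy space of the polydisc poses a different problem \cite{BP,HTV}, which we do not consider.

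Section 2 contains the estimates for the modulus of a matrix-valued function. In Section 3 we prove the factorization in the Hardy space, and in Section 4 we pass to radial measures and prove Theorems \ref{boundedness} and \ref{factorization}. Compactness is treated in Section 5 and big Hankel operators in Section 6.

\section{The modulus of a matrix-valued function and its Berezin transform}

We write $A\lesssim B$, for numbers or hermitian matrices, if $A\le CB$ with a constant $C$ that \emph{depends only on $d$}. For a matrix $Y$ we put $\re Y=(Y+Y^*)/2$ and $|Y|=(Y^*Y)^{1/2}$.

We first recall some facts about the ball from \cite{Ru}. Let $v$ be the normalized volume on $\B$, let $\delta(z)=1-|z|^2$, and let $\phi_z$ be the involutive automorphism exchanging $0$ and $z$. The measure $d\tau=\delta^{-d-1}dv$, the function
$$\gamma(z,w)=\delta(\phi_z(w))=\frac{\delta(z)\delta(w)}{|1-\la z,w\ra|^2},$$
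and the Bergman length $|X|_z=\big(|X|^2/\delta(z)+|\la X,z\ra|^2/\delta(z)^2\big)^{1/2}$ of a vector $X\in\C^d$ are invariant under automorphisms. Note that $|X|_z\le|X|/\delta(z)$. We set
$$\psi_w(z)=\frac{\delta(w)}{1-\la z,w\ra},\qquad\text{so that}\quad|\psi_w(z)|\le2\quad\text{for }w\in\B,\ z\in\overline\B .$$
For fixed $c>0$ and $t>-1$, Proposition 1.4.10 in \cite{Ru} gives
\begin{equation}\label{FR}
\int_\Sp\frac{d\sigma(\zeta)}{|1-\la\zeta,w\ra|^{d+c}}\lesssim\delta(w)^{-c},\qquad
\int_\B\frac{\delta(z)^t\,dv(z)}{|1-\la z,w\ra|^{d+1+t+c}}\lesssim\delta(w)^{-c}.
\end{equation}
We shall only use values of $c$ and $t$ that are determined by $d$. Finally, $R=\sum z_j\partial_j$ is the radial derivative, and $\partial_X=\sum X_j\partial_j$, $\db_Y=\sum\bar Y_j\db_j$ for constant vectors $X,Y$.

In this section and the next one, $F$ is a holomorphic polynomial with values in the $n\times n$ matrices, and $\varepsilon>0$. Consider the smooth functions
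$$A=(\varepsilon^2+FF^*)^{1/2},\quad B=(\varepsilon^2+F^*F)^{1/2},\quad
M=\begin{pmatrix}A&F\\F^*&B\end{pmatrix},\quad u=\tr A=\tr B .$$
Let $p=\diag(I,0)$ and $q=\diag(0,I)$ be the two coordinate projections of $\C^n\oplus\C^n$. For $X\in\C^d$, let $Z$ be the unique solution of $AZ+ZB=\partial_XF$, and put
$$Z_X=\begin{pmatrix}0&Z\\0&0\end{pmatrix}.$$
This matrix depends linearly on $X$.

\begin{lemma}\label{modulus}
The matrix $M$ is positive definite, and for every $X\in\C^d$:
\begin{enumerate}
\item[$(a)$] $\partial_XM=Z_XM+MZ_X$;
\item[$(b)$] $\tr(Z_XMZ_X^*+Z_X^*MZ_X)\le2\,\partial_X\db_Xu$;
\item[$(c)$] $\|\partial_X\db_XM\|_{\cS^1}\le8\,\partial_X\db_Xu$.
\end{enumerate}
In particular, $u$ is plurisubharmonic.
\end{lemma}

\begin{proof}
Write $F'=\partial_XF$. After multiplying $F$ on both sides by constant unitaries, we may assume that $F=\diag(s_i)$ with $s_i\ge0$ at the point under consideration. There $A=B=\diag(a_i)$ with $a_i=(\varepsilon^2+s_i^2)^{1/2}>s_i$. Hence $M>0$ and $F^*A=BF^*$.

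Differentiating $A^2$ gives $A\,\partial_XA+\partial_XA\,A=F'F^*$. Since $ZF^*$ solves the same equation, $\partial_XA=ZF^*$. In the same way $\partial_XB=F^*Z$. Together with $\partial_XF^*=0$, this proves $(a)$.

For $t>0$ put $r=t^2+\varepsilon^2$, $U=(r+FF^*)^{-1}$ and $V=(r+F^*F)^{-1}$. Then
$$I-F^*UF=rV,\qquad F^*U^2F\le V,\qquad rU\le I .$$
From $\partial_XU=-UF'F^*U$ and the first of these relations we get
\begin{align*}
e_t&:=\partial_X\db_X\log\det(r+FF^*)=r\tr(F'^*UF'V),\\
\partial_X\db_XU&=UFF'^*UF'F^*U-r\,UF'VF'^*U .
\end{align*}
The last expression is a difference of two positive matrices. By the other two relations, each of them has trace at most $e_t/r$. Thus $t^2\|\partial_X\db_XU\|_{\cS^1}\le2e_t$. By the spectral theorem,
$$A=\frac2\pi\int_0^\infty(I-t^2U)\,dt,\qquad u=\frac1\pi\int_0^\infty\log\det\frac{r+FF^*}{t^2}\,dt .$$
The derivatives of the integrands are $O((1+t)^{-2})$ locally uniformly, so we may differentiate under the integral signs. We obtain
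$$\partial_X\db_Xu=\frac1\pi\int_0^\infty e_t\,dt,\qquad\|\partial_X\db_XA\|_{\cS^1}\le4\,\partial_X\db_Xu .$$
The same bound for $B$ follows by transposing $F$. Since $\partial_X\db_XF=0$, we have proved $(c)$. Finally,
$$\partial_X\db_Xu\ge\frac1\pi\sum_{i,j}\int_0^\infty\frac{t^2|F'_{ij}|^2\,dt}{(t^2+a_i^2)(t^2+a_j^2)}=\frac12\sum_{i,j}\frac{|F'_{ij}|^2}{a_i+a_j}.$$
As $Z_{ij}=F'_{ij}/(a_i+a_j)$, the last sum equals $\tr(ZBZ^*+Z^*AZ)$, which is the left side of $(b)$.
\end{proof}

We have no pointwise control on how fast $M$ varies, and for this reason we regularize it. The Berezin transform of a bounded function $f$ is
$$\tilde f(z)=\int_\B f\circ\phi_z\,dv=\int_\B f(\zeta)\,\gamma(z,\zeta)^{d+1}\,d\tau(\zeta).$$
It commutes with automorphisms and fixes holomorphic functions. We call a function $f$ with non-negative scalar or matrix values \emph{moderate} if
\begin{equation}\label{moderate}
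f(w)\le\big(4/\gamma(z,w)\big)^{d+2}f(z),\qquad z,w\in\B .
\end{equation}
We have $\gamma(w,\zeta)\le4\gamma(z,\zeta)/\gamma(z,w)$. Indeed, by invariance we may take $z=0$, and then the inequality says that $|\psi_w(\zeta)|\le2$. The choice $\zeta=0$ gives
\begin{equation}\label{delta}
\delta(w)\le4\delta(z)/\gamma(z,w).
\end{equation}
Consequently, $\tilde f$ and $\delta\tilde f$ are moderate whenever $f\ge0$.

\begin{lemma}\label{berezin}
For $f\in C^2(\overline\B)$ and $X,Y\in\C^d$,
\begin{align*}
\partial_X\tilde f(0)&=(d+1)\int_\B\delta\,\partial_Xf\,dv,\\
\partial_X\db_Y\tilde f(0)&=\frac{d+1}2\int_\B\delta^2\Big((d+1)\,\partial_X\db_Yf-\la X,Y\ra\sum_j\partial_j\db_jf\Big)\,dv .
\end{align*}
\end{lemma}

\begin{proof}
Differentiating the kernel $\delta(z)^{d+1}|1-\la z,w\ra|^{-2d-2}$ at $z=0$, we see that the left sides are the integrals of $f(w)\,dv(w)$ against
$$(d+1)\la X,w\ra\qquad\text{and}\qquad(d+1)^2\la X,w\ra\la w,Y\ra-(d+1)\la X,Y\ra .$$
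Integration by parts gives the same for the right sides, because $\partial_X\delta=-\la X,w\ra$, $\partial_X\db_Y\delta^2=2\la X,w\ra\la w,Y\ra-2\delta\la X,Y\ra$ and $\sum_j\partial_j\db_j\delta^2=2-2(d+1)\delta$.
\end{proof}

From now on we work with
$$W:=\tilde M,\qquad \|u\|:=\int_\Sp u\,d\sigma .$$
The function $W$ is bounded, positive definite and moderate, and its upper right corner is $F$.

\begin{proposition}\label{data}
There are bounded measurable functions $\Theta$ and $\nu$ on $\B$, with values in the $2n\times2n$ matrices, such that $\nu$ is block diagonal and moderate, $\nu\ge\delta W$, and:
\begin{enumerate}
\item[$(a)$] $\delta\,RW=p\Theta+\Theta^*q$, and $|\la\Theta x,y\ra|^2\le\la Wx,x\ra\la\nu y,y\ra$ for $x,y\in\C^{2n}$;
\item[$(b)$] $|\la\partial_X\db_YW(z)x,x\ra|\le|X|_z|Y|_z\la\nu(z)x,x\ra$ for $X,Y\in\C^d$ and $x\in\C^{2n}$;
\item[$(c)$] $\int_\B\tr\nu\;\delta^d\,d\tau\lesssim\|u\|$.
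\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_d$ be the columns of $\phi_z'(0)$. They are orthonormal for $|\cdot|_z$. Put $M_{ij}=\partial_{X_i}\db_{X_j}M(z)$, so that $M_{ij}^*=M_{ji}$, and define
$$\nu_0(z)=\sum_i\big(Z_{X_i}MZ_{X_i}^*+Z_{X_i}^*MZ_{X_i}\big)(z)+\sum_{i,j}|M_{ij}| .$$
This function is bounded and block diagonal. We use the Cauchy--Schwarz inequality and the fact that $2|\la M_{ij}x,x\ra|\le\la(|M_{ij}|+|M_{ji}|)x,x\ra$. They show that, at the point $z$ and for $|X|_z,|Y|_z\le1$,
\begin{equation}\label{nu0}
Z_XMZ_X^*+Z_X^*MZ_X\le\nu_0,\qquad|\la\partial_X\db_YMx,x\ra|\le\la\nu_0x,x\ra .
\end{equation}
By Lemma \ref{modulus} and polarization,
$$\tr\nu_0\lesssim\sum_i\partial_{X_i}\db_{X_i}u=\delta\Big(\sum_j\partial_j\db_ju-R\bar Ru\Big).$$
Let $g(|z|^2)$ be the average of $u$ over the unitary group. The operator in parentheses commutes with this group, and therefore
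\begin{equation}\label{green}
\int_\B\tr\nu_0\,\delta^d\,d\tau\lesssim\int_0^1s^{d-1}\big((d-s)g'+s(1-s)g''\big)\,ds=d\int_0^1s^dg'\,ds\le d\,g(1)=d\,\|u\| .
\end{equation}

Now fix $z$. The vector $\delta(z)z$ has Bergman length at most $1$ at $z$, so it equals $\phi_z'(0)X$ with $|X|\le1$. For $w\in\B$, the vector $X(w)=\delta(w)\phi_z'(w)X$ has Bergman length at most $1$ at $\phi_z(w)$. Lemma \ref{berezin} for $M\circ\phi_z$, combined with Lemma \ref{modulus}$(a)$, gives
$$\delta(z)RW(z)=(d+1)\int_\B\big(Z_{X(w)}M+MZ_{X(w)}\big)(\phi_z(w))\,dv(w).$$
Hence $\delta RW=p\Theta+\Theta^*q$, where
$$\Theta(z):=(d+1)\int_\B\big((Z_{X(w)}+Z_{X(w)}^*)M\big)(\phi_z(w))\,dv(w).$$
By \eqref{nu0} and the Cauchy--Schwarz inequality, $|\la\Theta x,y\ra|^2\lesssim\la Wx,x\ra\la\tilde\nu_0y,y\ra$.

Next apply the second formula of Lemma \ref{berezin} to $M\circ\phi_z$, with $|X|,|Y|\le1$. Since $\phi_z$ is holomorphic, each term of the integrand is a bounded multiple of the complex Hessian of $M$ at $\phi_z(w)$, evaluated on two vectors of Bergman length at most $1$. So \eqref{nu0} yields $|\la\partial_X\db_YW(z)x,x\ra|\lesssim|X|_z|Y|_z\la\tilde\nu_0(z)x,x\ra$ for all $X,Y$.

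We take $\nu=C\tilde\nu_0+2\delta\,(pWp+qWq)$ with $C=C(d)$ large. All assertions except $(c)$ are now clear. By Fubini's theorem and \eqref{FR},
$$\int_\B\tr\tilde\nu_0\,\delta^d\,d\tau\lesssim\int_\B\tr\nu_0\,\delta^d\,d\tau,\qquad
\int_\B\tr W\,dv\le2\int_\B\tilde u\,\delta^{-1/2}\,dv\lesssim\int_\B u\,\delta^{-1/2}\,dv .$$
The last integral is $\lesssim\|u\|$, because the spherical means of $u$ increase. Together with \eqref{green}, this proves $(c)$.
\end{proof}

Our next aim is to compare $W$ with a pluriharmonic function. Fix the exponents
$$L=d+1,\qquad N=4d+6 .$$
Define $c_0$ by $Nc_0\int_\B\delta^{N+1}d\tau=1$, and consider the weighted Bergman projection
$$\Pi g(z)=Nc_0\int_\B\psi_w(z)^{N+1}g(w)\,d\tau(w).$$
Put $|\db g|_w=\sup\{|\db_Yg(w)|:|Y|_w\le1\}$. The following is a standard estimate for Charpentier's kernel \cite{Ch}. Its proof is short, so we give it.

\begin{lemma}\label{dbar}
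If $g\in C^1(\B)$ and $|g(w)|+|\db g|_w=O(1/\delta(w))$, then
$$|g(z)-\Pi g(z)|\lesssim\int_\B|\psi_w(z)|^{N+1}|\phi_z(w)|^{1-2d}\,|\db g|_w\,d\tau(w).$$
\end{lemma}

\begin{proof}
Since $(R-\bar R)g$ has mean zero on spheres, the derivative of $r\mapsto\int_\Sp g(r\zeta)d\sigma(\zeta)$ is $2r^{-1}\int_\Sp\bar Rg(r\zeta)d\sigma(\zeta)$. The probability measure $Nc_0\delta^{N+1}d\tau$ gives mass $\lesssim(1-r^2)^{N-d+1}$ to $\{|w|>r\}$. Hence
$$|\Pi g(0)-g(0)|\lesssim\int_0^1(1-r^2)^{N-d}\int_\Sp|\db g|_{r\zeta}\,d\sigma(\zeta)\,dr,$$
which is the assertion for $z=0$. In general, apply this case to $g(\phi_z(w))(1-\la w,z\ra)^{-N-1}$ and change variables, using $\psi_{\phi_z(w)}(z)=\delta(w)/(1-\la w,z\ra)$.
\end{proof}

Since $\int_0^1t^{N-1}(1-ts)^{-N-1}dt=N^{-1}(1-s)^{-N}$ for $|s|<1$, we have
\begin{equation}\label{radial}
\int_0^1t^{N-1}\Pi g(tz)\,dt=c_0\int_\B\psi_w(z)^N\delta(w)g(w)\,d\tau(w).
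\end{equation}
For $k\ge0$ we put
$$\Omega_k=\{w:\delta(w)>2^{-k}\},\qquad\Sigma_k=\Omega_{k+1}\setminus\Omega_k,$$
so that $\Omega_0=\emptyset$. We also put
$$J_w(z)=c_0\Big(\psi_w(z)^Np+\overline{\psi_w(z)}^{\,N}q\Big).$$
By Proposition \ref{data}$(a)$, and because $\nu$ is block diagonal,
\begin{equation}\label{J}
\re\big(J_w\Theta(w)\big)=c_0\re\big(\psi_w^N\,\delta(w)RW(w)\big),\qquad J_w\nu(w)J_w^*=c_0^2|\psi_w|^{2N}\nu(w).
\end{equation}

\begin{proposition}\label{majorant}
There is a constant $C_0=C_0(d)$ such that, for $k\ge0$ and $z\in\Sigma_k$,
$$\frac12W(z)\le2\re\int_{\Omega_k}J_w(z)\Theta(w)\,d\tau(w)+C_0\int_{\Omega_{k+4}}|\psi_w(z)|^{2L}\nu(w)\,d\tau(w).$$
\end{proposition}

\begin{proof}
Fix $x\in\C^{2n}$ and consider the moderate scalar functions $f=\la Wx,x\ra$ and $g=\la\nu x,x\ra$. By Proposition \ref{data}, the function $\delta Rf$ is bounded, $f\le g/\delta$, and $|\db Rf|_w\le g(w)/\delta(w)$.

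Let $D(z)=\{w:|\phi_z(w)|<1/2\}$. For $w\in D(z)$, by \eqref{moderate} and \eqref{delta}, the numbers $g(w)$, $\delta(w)$ and $|\psi_w(z)|$ are comparable to $g(z)$, $\delta(z)$ and $1$, respectively. Moreover, $\tau(D(z))$ and $\int_{D(z)}|\phi_z|^{1-2d}d\tau$ are finite constants. So the singular factor in Lemma \ref{dbar} can be dropped, and
$$Nf(z)+2\,|Rf(z)-\Pi Rf(z)|\lesssim\int_\B\frac{\delta(w)^Ng(w)}{|1-\la z,w\ra|^{N+1}}\,d\tau(w),\qquad z\in\B .$$
Insert this into the identity $f(z)=\int_0^1t^{N-1}(Nf+2\re Rf)(tz)\,dt$. Using \eqref{radial}, \eqref{J} and the inequality $3|1-ts|\ge(1-t)+|1-s|$ for $|s|\le1$, we obtain
\begin{equation}\label{full}
f(z)\le2\re\int_\B\la J_w(z)\Theta(w)x,x\ra\,d\tau(w)+C\int_\B|\psi_w(z)|^Ng(w)\,d\tau(w).
\end{equation}

Let $z\in\Sigma_k$ and $w\notin\Omega_k$. Then $\delta(w)\le2\delta(z)$, so that $|\psi_w(z)|^2\le2\gamma(z,w)$. Also
$$|\la J_w(z)\Theta(w)x,x\ra|\le c_0|\psi_w(z)|^N\big(f(w)g(w)\big)^{1/2}.$$
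We have $N/2-(d+2)=d+1$ and $\int_\B\gamma(z,w)^{d+1}d\tau(w)=1$. Hence, by \eqref{moderate}, the contribution of $\B\setminus\Omega_k$ to the right side of \eqref{full} is at most
$$C\big(f(z)g(z)\big)^{1/2}+Cg(z)\le\tfrac12f(z)+C'g(z).$$
Finally, \eqref{delta} gives $D(z)\subset\Omega_{k+4}$, whence $g(z)\lesssim\int_{\Omega_{k+4}}|\psi_w(z)|^{2L}g(w)\,d\tau(w)$. Since $|\psi_w|^N\lesssim|\psi_w|^{2L}$, the proposition follows.
\end{proof}

\section{Factorization in the Hardy space}

For a function $Y$ with values in the $n\times n$ matrices, define
$$\|Y\|_\odot=\inf\big\{\|G\|_2\|K\|_2:\ Y=GK,\ G\in H^2(\cS^2(\cE,\C^n)),\ K\in H^2(\cS^2(\C^n,\cE))\big\}.$$
Here $\cE$ is any separable Hilbert space and $\|\cdot\|_2$ is the norm of $L^2(\sigma;\cS^2)$. Likewise, $\|\cdot\|_1$ will denote the norm of $L^1(\sigma;\cS^1)$. Taking direct sums of the spaces $\cE$, we see that $\|\cdot\|_\odot$ is a norm. Taking direct integrals, we get for measurable families
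\begin{equation}\label{superpose}
\Big\|\int G_wK_w\,d\tau(w)\Big\|_\odot\le\Big(\int\|G_w\|_2^2\,d\tau(w)\Big)^{1/2}\Big(\int\|K_w\|_2^2\,d\tau(w)\Big)^{1/2}.
\end{equation}
By \eqref{FR},
\begin{equation}\label{mass}
\int_\Sp|\psi_w|^{2L}\,d\sigma\lesssim\delta(w)^d .
\end{equation}

\begin{theorem}\label{hardy}
For every $n$ and every holomorphic polynomial $F$ with values in the $n\times n$ matrices, $\|F\|_\odot\lesssim\|F\|_1$.
\end{theorem}

The proof uses the fact that $\psi_{w'}$ is nearly constant on scales finer than $\delta(w')$. Put
$$Q(w,w')=\Big(\frac{\delta(w)}{\delta(w')}\Big)^{1/2}|\psi_{w'}(w)|^L\quad\text{if }\delta(w)\le16\,\delta(w'),$$
and $Q(w,w')=0$ otherwise. Then $Q\lesssim1$, and \eqref{FR} with $t=-\frac12$ and $c=\frac12$ gives a constant $C_1=C_1(d)$ such that
\begin{equation}\label{schur}
\int_\B Q(w,w')\,d\tau(w')\le C_1,\qquad\int_\B Q(w,w')\,\delta(w)^d\,d\tau(w)\le C_1\delta(w')^d .
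\end{equation}

\begin{lemma}\label{freeze}
If $\delta(w)\le16\,\delta(w')$, $z\in\overline\B$ and $m\in\{L,N\}$, then
$$|\psi_{w'}(z)^m-\psi_{w'}(w)^m|\lesssim Q(w,w')\,|\psi_w(z)|^{-L}.$$
\end{lemma}

\begin{proof}
The function $\varrho(z,w)=|1-\la z,w\ra|^{1/2}$ satisfies the triangle inequality on $\overline\B$ \cite[Proposition 5.1.2]{Ru}. Let $\theta=\varrho(z,w)/\varrho(w,w')$, so that
$$\theta^2=\frac{\delta(w)}{\delta(w')}\cdot\frac{|\psi_{w'}(w)|}{|\psi_w(z)|}.$$
If $\theta>\frac12$, the difference to be estimated is $\lesssim1\lesssim\theta^{2L}\lesssim Q(w,w')|\psi_w(z)|^{-L}$.

If $\theta\le\frac12$, then $|\psi_{w'}(z)|\le4|\psi_{w'}(w)|$. From $|z-w|^2\le2\varrho(z,w)^2$ and $\delta(w)\le2\varrho(z,w)^2$ we get
$$|\la z-w,w'\ra|\le|z-w||w'-w|+|\la z-w,w\ra|\le(2\theta+3\theta^2)\varrho(w,w')^2 .$$
Thus $|\psi_{w'}(z)-\psi_{w'}(w)|\lesssim\theta|\psi_{w'}(w)|$. The difference of the $m$-th powers is then $\lesssim\theta|\psi_{w'}(w)|^m\lesssim Q(w,w')|\psi_w(z)|^{-1/2}$. This suffices, since $|\psi_w|\le2$.
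\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
We keep the notation of Section 2. Let $\mathcal Q$ be the integral operator with kernel $Q(w,w')$ with respect to $d\tau(w')$. As in Rubio de Francia's iteration, put $\rho=\sum_{j\ge0}(2C_1)^{-j}\mathcal Q^j\nu$. By \eqref{schur} and Proposition \ref{data}$(c)$, the function $\rho$ is bounded and block diagonal, and
\begin{equation}\label{rho}
\nu\le\rho,\qquad\mathcal Q\rho\le2C_1\rho,\qquad\int_\B\tr\rho\;\delta^d\,d\tau\lesssim\|u\| .
\end{equation}

Let $\cE=L^2(\tau;\C^{2n})$, and let $\cE_k$ be the subspace of functions supported in $\Omega_{k+4}$. Let $\lambda\ge1$ be a constant, to be chosen in Step 2. For $z\in\overline\B$ define $\beta_k(z):\cE\to\C^{2n}$ by
$$\beta_k(z)y=\lambda^{1/2}\int_{\Omega_{k+4}}\Big(\psi_w(z)^Lp+\overline{\psi_w(z)}^{\,L}q\Big)\rho(w)^{1/2}y(w)\,d\tau(w).$$
Then $\beta_k\beta_k^*=\lambda\int_{\Omega_{k+4}}|\psi_w|^{2L}\rho(w)\,d\tau(w)$, which is block diagonal.

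We shall define a measurable family of operators $a(w):\cE\to\C^{2n}$ successively on $\Sigma_0,\Sigma_1,\dots$, and put
$$\xi_k(z)=\beta_k(z)+\sum_{j<k}\eta_j(z),\qquad\eta_j(z)=\int_{\Sigma_j}J_w(z)a(w)\,d\tau(w).$$
We require that, for $w\in\Sigma_j$,
\begin{equation}\label{induction}
a(w)\xi_j(w)^*=\Theta(w),\qquad a(w)a(w)^*\le2\nu(w),\qquad a(w)=0\ \text{ on }\cE_j^\perp .
\end{equation}
Suppose that $a$ has been defined on $\Omega_k$ and satisfies \eqref{induction} for $j<k$. For $k=0$ there is nothing to assume. In Steps 1 and 2, the implicit constants do not depend on $\lambda$.

\medskip
\textbf{Step 1. The oscillation of $\xi_j$.} We claim that, for $j\le k$, $w\in\Sigma_j$, $z\in\overline\B$ and $x\in\C^{2n}$,
\begin{equation}\label{osc}
\|(\xi_j(z)-\xi_j(w))^*x\|^2\lesssim\lambda\,|\psi_w(z)|^{-2L}\la\rho(w)x,x\ra .
\end{equation}
Lemma \ref{freeze} applies to every $w'\in\Omega_{j+4}$. Since $\rho$ is block diagonal and $Q^2\lesssim Q$,
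\begin{align*}
\|(\beta_j(z)-\beta_j(w))^*x\|^2&=\lambda\int_{\Omega_{j+4}}|\psi_{w'}(z)^L-\psi_{w'}(w)^L|^2\la\rho(w')x,x\ra\,d\tau(w')\\
&\lesssim\lambda\,|\psi_w(z)|^{-2L}\la\mathcal Q\rho(w)x,x\ra .
\end{align*}
By \eqref{induction}, the rest of $(\xi_j(z)-\xi_j(w))^*x$ has norm at most
$$\sqrt2\,c_0\int_{\Omega_j}|\psi_{w'}(z)^N-\psi_{w'}(w)^N|\,\la\nu(w')x,x\ra^{1/2}\,d\tau(w')\lesssim|\psi_w(z)|^{-L}\la\mathcal Q\nu(w)x,x\ra^{1/2}.$$
Here we used the Cauchy--Schwarz inequality and \eqref{schur}. Now \eqref{osc} follows from \eqref{rho}.

\medskip
\textbf{Step 2. The inductive step.} For $j<k$, the first relation in \eqref{induction} gives
$$\eta_j(z)\xi_j(z)^*=\int_{\Sigma_j}J_w(z)\Theta(w)\,d\tau(w)+E_j(z),$$
where
$$E_j(z)=\int_{\Sigma_j}J_w(z)a(w)\big(\xi_j(z)-\xi_j(w)\big)^*\,d\tau(w).$$
We have $\xi_{j+1}=(\xi_j+\eta_j)+(\beta_{j+1}-\beta_j)$. The first summand vanishes on $\cE_j^\perp$ and the second one on $\cE_j$, so there are no cross terms between them in $\xi_{j+1}\xi_{j+1}^*$. Summing over $j$, we obtain the identity
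\begin{equation}\label{identity}
\xi_k\xi_k^*=2\re\int_{\Omega_k}J_w\Theta(w)\,d\tau(w)+\beta_k\beta_k^*+\sum_{j<k}\big(2\re E_j+\eta_j\eta_j^*\big)
\end{equation}
on $\overline\B$. By \eqref{J}, \eqref{induction}, \eqref{osc} and the inequality $N-L\ge2L$,
\begin{equation}\label{error}
2\,|\la E_j(z)x,x\ra|\le C_2\lambda^{1/2}\int_{\Sigma_j}|\psi_w(z)|^{2L}\la\rho(w)x,x\ra\,d\tau(w)
\end{equation}
with $C_2=C_2(d)$. We now fix $\lambda=\lambda(d)$ so large that $\lambda-C_2\lambda^{1/2}\ge C_0$. Then $\beta_k\beta_k^*$ absorbs the errors in \eqref{identity}, and Proposition \ref{majorant} yields
$$\xi_k(w)\xi_k(w)^*\ge\tfrac12W(w),\qquad w\in\Sigma_k .$$
We may therefore define
$$a(w)=\Theta(w)\big(\xi_k(w)\xi_k(w)^*\big)^{-1}\xi_k(w),\qquad w\in\Sigma_k .$$
The first and third relations in \eqref{induction} clearly hold for $j=k$. The inequality in Proposition \ref{data}$(a)$, with $x=W^{-1}\Theta^*y$, says that $\Theta W^{-1}\Theta^*\le\nu$. Hence $aa^*=\Theta(\xi_k\xi_k^*)^{-1}\Theta^*\le2\nu$ on $\Sigma_k$. This completes the construction.

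\medskip
\textbf{Step 3. The norm of $\xi_k$.} In polar coordinates, \eqref{FR} gives $\int_{\Sigma_j}|\psi_w(z)|^Nd\tau(w)\lesssim1$ for $z\in\overline\B$. By the Cauchy--Schwarz inequality and \eqref{mass},
\begin{equation}\label{eta}
\sum_j\|\eta_j\|_2^2\lesssim\sum_j\int_\Sp\int_{\Sigma_j}|\psi_w|^N\tr\nu(w)\,d\tau(w)\,d\sigma\lesssim\|u\| .
\end{equation}
Take the trace in \eqref{identity} and integrate over $\Sp$. By \eqref{mass}, \eqref{rho} and \eqref{error}, the terms $\beta_k\beta_k^*$ and $\sum_j2\re E_j$ contribute $\lesssim\|u\|$. For the first term, we use that $\int_\Sp J_w\,d\sigma=c_0\delta(w)^NI$, and that $|\tr\Theta|\le\delta^{-1/2}\tr\nu$ by Proposition \ref{data}. Since $N-\frac12\ge d$, this term also contributes $\lesssim\|u\|$. We conclude that
\begin{equation}\label{xi}
\|\xi_k\|_2^2\lesssim\|u\|,\qquad k\ge0 .
\end{equation}

\medskip
\textbf{Step 4. The corner of $\xi_k\xi_k^*$.} The first $n$ rows of $\xi_k$ and $\eta_k$ are holomorphic near $\overline\B$, and the last $n$ rows are anti-holomorphic. Write
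$$\xi_k=\begin{pmatrix}G_k\\K_k^*\end{pmatrix},\qquad a(w)=\begin{pmatrix}a_1(w)\\a_2(w)^*\end{pmatrix},$$
with $G_k$ and $K_k$ holomorphic. We estimate in the norm $\|\cdot\|_\odot$ the upper right corners of the terms in \eqref{identity}.

The corner of $\xi_k\xi_k^*$ is $G_kK_k$, and its norm is $\lesssim\|u\|$ by \eqref{xi}. In the same way, \eqref{eta} takes care of $\sum_j\eta_j\eta_j^*$. The corner of $\beta_k\beta_k^*$ is zero. The corner of $2\re E_j$ is
$$c_0\int_{\Sigma_j}\Big(\big[\psi_w^La_1(w)\big]\big[\psi_w^{N-L}(K_j-K_j(w))\big]+\big[\psi_w^{N-L}(G_j-G_j(w))\big]\big[\psi_w^La_2(w)\big]\Big)\,d\tau(w).$$
Each of the four functions in square brackets is holomorphic. By \eqref{induction} and \eqref{osc}, the square of its Hilbert--Schmidt norm is $\lesssim|\psi_w|^{2L}\tr\rho(w)$. So \eqref{superpose}, \eqref{mass} and \eqref{rho} show that the norms of these corners have sum $\lesssim\|u\|$.

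By \eqref{J} and $RF^*=0$, the corner of the one remaining term in \eqref{identity} is
$$F^{[k]}=c_0\int_{\Omega_k}\psi_w^N\,\delta(w)RF(w)\,d\tau(w).$$
We have thus proved that $\|F^{[k]}\|_\odot\lesssim\|u\|$ for all $k$.

Since $\Pi$ reproduces holomorphic polynomials, \eqref{radial} gives
$$F=c_0\int_\B\psi_w^N\,\delta(w)\,(RF+NF)(w)\,d\tau(w).$$
By polar decomposition, \eqref{superpose} and \eqref{mass}, any bounded measurable matrix function $Y$ satisfies $\|\int_\B\psi_w^N\delta(w)Y(w)\,d\tau(w)\|_\odot\lesssim\int_\B\|Y\|_{\cS^1}dv$. Therefore
$$\|F\|_\odot\lesssim\|u\|+\int_\B\|F\|_{\cS^1}\,dv+\int_{\B\setminus\Omega_k}\|RF\|_{\cS^1}\,dv .$$
The second term is at most $\|F\|_1$, and $\|u\|\le\|F\|_1+n\varepsilon$. Letting $k\to\infty$ and $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Boundedness of Hankel operators}

To pass from $\sigma$ to other radial measures, we need control of the degrees of the factors. In this section $F_n$ is the homogeneous part of $F$ of degree $n$, and $F_{<a}$, $F_{\ge a}$, etc.\ are the corresponding partial sums. We say that $F$ has \emph{degrees in} a set $I$ if $F_n=0$ for $n\notin I$. We define $\|F\|_I$ like $\|F\|_\odot$, but allow only factors with degrees in $I$.

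For a function $m$ on $\R$, put $m(R)F=\sum_nm(n)F_n$. If $m$ is the Fourier transform of an integrable function $g$, then $m(R)$ is an integral of rotations $F\mapsto F(e^{i\theta}\,\cdot)$. It is therefore bounded by $\|g\|_{L^1}$ in $\|\cdot\|_1$ and in each $\|\cdot\|_I$. This bound is unaffected by affine changes of variable in $m$. It applies to the triangle function $\max(0,1-|s|)$, and hence to the map $F\mapsto F_n$. It also applies to the de la Vall\'ee Poussin operator $V_t$, $t>0$, whose multiplier is $1$ on $[-t,t]$, vanishes outside $(-2t,2t)$, and is linear in between. We set $V_0=0$.

\begin{lemma}\label{window}
Let $F$ be a matrix-valued polynomial.
\begin{enumerate}
\item[$(a)$] If $F$ has degrees in $[2a,2b]$, where $0\le a\le b$ are integers, then $\|F\|_{[a,b]}\lesssim\|F\|_1$.
\item[$(b)$] If $F$ is homogeneous of degree $2j+1$, then $F=GK$ with $G$ and $K$ homogeneous of degrees $j$ and $j+1$, and $\|G\|_2\|K\|_2\lesssim\|F\|_1$.
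\end{enumerate}
\end{lemma}

\begin{proof}
Let $D(n)=\binom{n+d-1}{d-1}$. We use the reproducing formula
\begin{equation}\label{waves}
F_n(z)=D(n)\int_\Sp F_n(\zeta)\la z,\zeta\ra^n\,d\sigma(\zeta),\qquad\|\la\cdot,\zeta\ra^n\|_2^2=1/D(n).
\end{equation}
For $(b)$, split $\la z,\zeta\ra^{2j+1}=\la z,\zeta\ra^j\la z,\zeta\ra^{j+1}$ and factor $F(\zeta)$ by polar decomposition. The assertion follows because $D(2j+1)\lesssim D(j)$. We prove $(a)$ in three cases.

\smallskip
\emph{Case 1: $d=1$.} After dividing by $z^{2a}$, we may assume that $a=0$. The case $b=0$ is trivial. Otherwise, a partition of unity by triangle functions splits $F$ into at most $17$ pieces, each with degrees in an interval $[c,c']\subset[0,2b]$ with integer endpoints and $c'-c\le b/4$. So we may assume that $F$ is such a piece. We may also assume that $c\le b$, by passing to $z^{2b}F(1/z)$ if necessary.

Factor $z^{-c}F=GK$ by Theorem \ref{hardy}. Then $z^{-c}F=V_{b/4}(G_{\le b/2}K_{\le b/2})$, and hence $\|z^{-c}F\|_{[0,b/2]}\lesssim\|F\|_1$. If we multiply the resulting factors by $z^{\lfloor c/2\rfloor}$ and $z^{\lceil c/2\rceil}$, their degrees stay in $[0,b]$.

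\smallskip
\emph{Case 2: $b\le32(a+1)$.} By \eqref{waves},
$$F(z)=\int_\Sp f_\zeta(\la z,\zeta\ra)\,d\sigma(\zeta),\qquad\text{where}\quad f_\zeta(s)=(D(R)F)(s\zeta).$$
Apply Case 1 to each $f_\zeta$, and compose the factors with $\la\cdot,\zeta\ra$. Since $D$ is a polynomial of degree $d-1$, Bernstein's inequality gives
$$\|F\|_{[a,b]}\lesssim\frac{\|D(R)F\|_1}{D(a)}\lesssim\frac{(b+1)^{d-1}}{D(a)}\|F\|_1\lesssim\|F\|_1 .$$

\smallskip
\emph{Case 3: $b>32(a+1)$.} Case 2 applies to $V_{8a}F$ with the interval $[a,8a]$, and to $F-V_{b/4}F$ with the interval $[\lfloor b/8\rfloor,b]$. Both intervals lie in $[a,b]$. We may therefore assume that $F$ has degrees in $[8a,b/2]$. Factor $F=GK$ by Theorem \ref{hardy}. Then
$$F=(I-V_{4a})\big(G_{\ge a}K_{\ge a}+G_{<a}K_{\ge2a}+G_{\ge2a}K_{<a}\big).$$
In the second product we move $a$ degrees from the right factor to the left one. For $|\alpha|=a$ put $e_\alpha=(a!/\alpha!)^{1/2}z^\alpha$, so that $\sum_\alpha e_\alpha(z)\overline{e_\alpha(\zeta)}=\la z,\zeta\ra^a$. Let $P_j$ be the orthogonal projection of $L^2(\sigma)$ onto the holomorphic homogeneous polynomials of degree $j$. By \eqref{waves},
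$$K_{\ge2a}=\sum_{|\alpha|=a}e_\alpha K^\alpha,\qquad K^\alpha:=\sum_{n\ge2a}\frac{D(n)}{D(n-a)}P_{n-a}(\bar e_\alpha K_n).$$
Here $D(n)\lesssim D(n-a)$, and $\sum_\alpha|e_\alpha|^2=1$ on $\Sp$. Hence $\sum_\alpha\|K^\alpha\|_2^2\lesssim\|K\|_2^2$ and $\sum_\alpha\|e_\alpha G_{<a}\|_2^2\le\|G\|_2^2$. All factors in the identity $G_{<a}K_{\ge2a}=\sum_\alpha(e_\alpha G_{<a})K^\alpha$ have degrees at least $a$. The third product is treated symmetrically.

It follows that $F=G'K'$, where the factors have degrees in $[a,\infty)$ and $\|G'\|_2\|K'\|_2\lesssim\|F\|_1$. Finally, $F=V_{b/2}(G'_{\le b}K'_{\le b})$, which proves $(a)$.
\end{proof}

The next lemma splits a polynomial into blocks on which $\mu$ behaves like a multiple of the surface measure of a single sphere. Note that if $\ell$ is an affine function with slope $x$, then $e^{\ell(R)}F=e^{\ell(0)}F(e^x\,\cdot)$.

\begin{lemma}\label{blocks}
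Let $\mu$ be a radial measure and let $F$ be a matrix-valued polynomial with $F(0)=0$. There are a finite decomposition $F=\sum_iF^{(i)}$, affine functions $\ell_i$, and compact intervals $I_i\subset[1,\infty)$ such that $F^{(i)}$ has degrees in $I_i$, and
$$m_t\le e^{\ell_i(t)+2}\quad\text{for }t\in I_i,\qquad\sum_i\|e^{\ell_i(R)}F^{(i)}\|_1\lesssim\|F\|_{L^1(\mu;\cS^1)} .$$
\end{lemma}

\begin{proof}
Assume that $F\ne0$. Adding a small multiple of the Gaussian measure to $\mu$ increases the moments and changes the norm of $F$ as little as we please. So we may assume that $\Lambda(t)=\log m_t$ is strictly convex on $(0,\infty)$ and that $\Lambda'(t)\to\infty$.

Put $s_0=t_0=1$, and let $\ell_i$ denote the tangent to $\Lambda$ at $t_i$. Choose successively $t_i<s_{i+1}<t_{i+1}$ so that
$$(\Lambda-\ell_i)(s_{i+1})=1=(\Lambda-\ell_{i+1})(s_{i+1}).$$
This is possible since $\Lambda'\to\infty$, and $t_i\to\infty$ since $\Lambda$ is $C^1$. The slopes $x_i=\Lambda'(t_i)$ increase. The increasing affine function $y_i=\ell_{i+1}-\ell_i$ satisfies
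$$y_i(t_i)\le-1,\qquad y_i(s_{i+1})=0,\qquad y_i(t_{i+1})\ge1 .$$
For $t\in[s_j,s_{j+1}]$, convexity gives $(\Lambda-\ell_j)(t)\le1$, and $(\Lambda-\ell_i)(t)\ge1$ if $|i-j|=1$. Adding or subtracting the successive $y_i(t)$, we get
\begin{equation}\label{gap}
\Lambda(t)-\ell_i(t)\ge|i-j|,\qquad t\in[s_j,s_{j+1}].
\end{equation}

Let $\pi$ be the image of $\mu|_{\C^d\setminus\{0\}}$ under $z\mapsto\log|z|$. If $0<t\le t_i$, then
$$\int_{x>x_i}e^{tx}\,d\pi(x)\le e^{(t-t_i)x_i}m_{t_i}=e^{\ell_i(t)}.$$
If $t\ge t_i$, the same bound holds for the integral over $x<x_i$. Put $U_j=[x_{j-2},x_{j+2}]$, where $x_i=-\infty$ for $i<0$. By \eqref{gap},
\begin{equation}\label{chernoff}
\int_{U_j}e^{tx}\,d\pi(x)\ge(1-2e^{-2})\,m_t\ge m_t/2,\qquad t\in[s_j,s_{j+1}].
\end{equation}

By Hardy's convexity theorem, $g(x)=\|F(e^x\,\cdot)\|_1$ is logarithmically convex. The slopes of $\log g$ are at least $1$, because $F(0)=0$. Given $i$, choose $t\ge1$ such that $g(x)\ge g(x_i)e^{t(x-x_i)}$ for all $x$, and choose $j$ with $t\in[s_j,s_{j+1}]$. Then \eqref{chernoff} and \eqref{gap} give
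$$\int_{U_j}g\,d\pi\ge\tfrac12\,g(x_i)\,e^{\Lambda(t)-tx_i}\ge\tfrac12\,e^{|i-j|}\,\|e^{\ell_i(R)}F\|_1 .$$
No point belongs to more than five of the intervals $U_j$. Therefore
\begin{equation}\label{spheres}
\sum_i\|e^{\ell_i(R)}F\|_1\le2\sum_{i,j}e^{-|i-j|}\int_{U_j}g\,d\pi\lesssim\|F\|_{L^1(\mu;\cS^1)} .
\end{equation}

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\chi_i=\chi\circ y_i$, $\chi_{-1}=1$ and $F^{(i)}=(\chi_{i-1}-\chi_i)(R)F$. Then $F=\sum_iF^{(i)}$ is a finite sum, and $F^{(i)}$ has degrees in
$$I_i=\{t\ge s_i:\ y_i(t)\le1\}\subset[s_i,t_{i+1}].$$
On $[s_i,s_{i+1}]$ we have $\Lambda-\ell_i\le1$. On the rest of $I_i$ we have $\Lambda-\ell_i=(\Lambda-\ell_{i+1})+y_i\le2$. Finally,
$$e^{\ell_i(R)}F^{(i)}=e^{\ell_i(R)}F-(\chi_ie^{-y_i})(R)\,e^{\ell_{i+1}(R)}F-\big((1-\chi_{i-1})e^{y_{i-1}}\big)(R)\,e^{\ell_{i-1}(R)}F,$$
where the last term is absent for $i=0$. Since $\chi(y)e^{-y}$ and $(1-\chi(y))e^y$ are Schwartz functions, the two multipliers are bounded uniformly in $i$. The lemma now follows from \eqref{spheres}.
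\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}]
Suppose first that $F$ is a matrix-valued polynomial. Let $\|F\|_{\odot,\mu}$ be the infimum of $\|G\|_{L^2(\mu;\cS^2)}\|K\|_{L^2(\mu;\cS^2)}$ over all factorizations $F=GK$ with polynomial factors. We claim that
\begin{equation}\label{poly}
\|F\|_{\odot,\mu}\lesssim\kappa(\mu)\,\|F\|_{L^1(\mu;\cS^1)} .
\end{equation}
Since $\|F(0)\|_{\odot,\mu}\le m_0\|F(0)\|_{\cS^1}\le\|F\|_{L^1(\mu;\cS^1)}$, we may assume that $F(0)=0$. By Lemma \ref{blocks}, it suffices to prove that
\begin{equation}\label{oneblock}
\|F\|_{\odot,\mu}\lesssim\kappa(\mu)\,\|e^{\ell(R)}F\|_1
\end{equation}
when $\ell$ is affine and $F$ has degrees in a compact interval $I$ on which $m_t\le e^{\ell(t)+2}$.

If $n\in I$ is odd, Lemma \ref{window}$(b)$ gives
$$\|F_n\|_{\odot,\mu}\lesssim(m_{n-1}m_{n+1})^{1/2}\|F_n\|_1\le\kappa(\mu)\,m_n\|F_n\|_1\le e^2\kappa(\mu)\,\|e^{\ell(R)}F\|_1 .$$
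After removing at most two such terms, we may assume that $F$ has degrees in $[2a,2b]\subset I$, with integers $a,b$. By Lemma \ref{window}$(a)$, we have $e^{\ell(R)}F=GK$, where the factors have degrees in $[a,b]$ and $\|G\|_2\|K\|_2\lesssim\|e^{\ell(R)}F\|_1$. Since $\ell$ is affine,
$$F=\big(e^{-\ell(2R)/2}G\big)\big(e^{-\ell(2R)/2}K\big).$$
Moreover,
$$\|e^{-\ell(2R)/2}G\|_{L^2(\mu;\cS^2)}^2=\sum_{n=a}^bm_{2n}e^{-\ell(2n)}\|G_n\|_2^2\le e^2\|G\|_2^2,$$
and likewise for $K$. This proves \eqref{oneblock}, and hence \eqref{poly}.

Fix an orthonormal basis of $\cH$. The polynomials whose coefficients are finite matrices in this basis are dense in $\cF^1_\mu(\cS^1(\cH))$. So a general $F$ is the sum of a series of such polynomials whose norms add up to at most $2\|F\|_{L^1(\mu;\cS^1)}$. Factor each term by \eqref{poly}, with two factors of equal norm. Arranging the left factors in a row and the right factors in a column, we obtain $G$ and $K$.
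\end{proof}

\begin{proof}[Proof of Theorem \ref{boundedness}]
Denote the functional in $(c)$ by $\Lambda_T$.

\smallskip
\textbf{Implication $(b)\Rightarrow(a)$.} If $T=P_\mu\Phi$, then $h_{T^*}$ is a compression of the multiplication by $\Phi^*$. Hence $\|h_{T^*}\|\le\|\Phi\|_{L^\infty(\mu)}$.

\smallskip
\textbf{Implication $(a)\Rightarrow(c)$.} Let $F=GK$ be a factorization of a matrix-valued polynomial into polynomials, and let $(e_i)$ be an orthonormal basis of the intermediate space. The functions $Ge_i$ are holomorphic and the functions $K^*e_i$ are anti-holomorphic. By \eqref{hankel},
$$|\Lambda_T(F)|=\Big|\sum_i\la h_{T^*}(Ge_i),K^*e_i\ra\Big|\le\|h_{T^*}\|\,\|G\|_{L^2(\mu;\cS^2)}\|K\|_{L^2(\mu;\cS^2)} .$$
By \eqref{poly} and approximation of the coefficients by finite matrices, $\|\Lambda_T\|\lesssim\kappa(\mu)\|h_{T^*}\|$.

\smallskip
\textbf{Implication $(c)\Rightarrow(b)$.} Extend $\Lambda_T$ to $L^1(\mu;\cS^1(\cH))$ by the Hahn--Banach theorem. The extension has the form $F\mapsto\int\tr(\Phi^*F)\,d\mu$, where $\Phi$ is weakly measurable and $\|\Phi\|_{L^\infty(\mu)}=\|\Lambda_T\|$. Testing on monomials gives $T=P_\mu\Phi$. Every symbol represents $\Lambda_T$ in this way, so this one has minimal norm.

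\smallskip
\textbf{Sharpness.} Let $\cH=\C$, let $n$ be odd, and define $T$ by
$$\Lambda_T(F)=(m_{n-1}m_{n+1})^{1/2}\int_\Sp F_n(\zeta)\,(\bar\zeta_1/|\zeta_1|)^n\,d\sigma(\zeta).$$
By logarithmic convexity, $m_{n-1}m_{n+1}\le m_{2j}m_{2k}$ whenever $j+k=n$. Hence, for polynomials $f$ and $g$,
$$|\Lambda_T(fg)|\le\sum_{j+k=n}(m_{2j}m_{2k})^{1/2}\|f_j\|_2\|g_k\|_2\le\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)},$$
that is, $\|h_{T^*}\|\le1$. Testing on $F=z_1^n$ shows that every symbol has norm at least $(m_{n-1}m_{n+1})^{1/2}/m_n$. This proves the lower bound $\kappa(\mu)$ for the constant. If $\kappa(\mu)=\infty$, the open mapping theorem shows that $L^\infty(\mu)$ is not mapped onto the Banach space of bounded Hankel operators.
\end{proof}

\begin{remark}\label{examples}
If $\mu$ has compact support, then $m_{t+1}/m_t$ tends to a finite positive limit, and so $\kappa(\mu)<\infty$. Next let $\mu$ have density $e^{-\varphi(|z|)}$ on $\C^d$, with $\varphi$ convex and increasing. Integration by parts gives
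$$(t+2d)\frac{m_t}{m_{t+1}}=\frac1{m_{t+1}}\int_{\C^d}\varphi'(|z|)\,|z|^{t+1}\,d\mu(z).$$
Since $\varphi'$ increases, the right side increases with $t$ by Chebyshev's inequality. Hence $\kappa(\mu)^2\le1+1/(2d)$.

On the other hand, place masses $w_n$ on the spheres of radii $r_n=e^{n^2}$, where $w_{n+1}r_{n+1}^{2n+1}=w_nr_n^{2n+1}$. Then $m_{2n+1}\lesssim w_nr_n^{2n+1}$, while $m_{2n}m_{2n+2}\ge(w_nr_n^{2n+1})^2\,r_{n+1}/r_n$. So $\kappa(\mu)=\infty$ for this measure.
\end{remark}

\section{Compactness of Hankel operators}

The following result extends the theorems of Hartman \cite{Ha} and Page \cite{Pa} on compact Hankel operators. We write $C_0(\cK(\cH))$ for the space of norm continuous functions from $\C^d$ to $\cK(\cH)$ that vanish at infinity. Only their values on the support of $\mu$ are relevant.

\begin{theorem}\label{compactness}
Let $\mu$ be a radial measure with $\kappa(\mu)<\infty$. The following are equivalent:
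\begin{enumerate}
\item[$(a)$] $h_{T^*}$ is compact on $\cF^2_\mu(\cH)$;
\item[$(b)$] $T=P_\mu\Phi$ for some $\Phi\in C_0(\cK(\cH))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h_{\Phi^*}$ for the Hankel operator associated with $P_\mu\Phi$.

\smallskip
\textbf{Implication $(b)\Rightarrow(a)$.} By a partition of unity and Fej\'er summation on the $d$-torus, $\Phi$ is a uniform limit of finite sums of functions $gY$. Here $Y\in\cK(\cH)$, and the scalar function $g$ satisfies $g(e^{i\theta_1}z_1,\dots,e^{i\theta_d}z_d)=e^{i\alpha\cdot\theta}g(z)$ for some $\alpha\in\mathbb Z^d$. The series $P_\mu(gY)$ has at most one term. Its Hankel operator is thus the tensor product of a finite rank operator with $Y^*$, which is compact.

\smallskip
\textbf{Implication $(a)\Rightarrow(b)$.} By Theorem \ref{boundedness}, we have $T=P_\mu\Phi$ with $\|\Phi\|_\infty\le C_d\kappa(\mu)\|h_{T^*}\|$. Compressing $\Phi$ to finite-dimensional subspaces and using Lusin's theorem, we find $\Phi_j\in C_0(\cK(\cH))$ with $\|\Phi_j\|_\infty\le\|\Phi\|_\infty$ and $\Phi_j\to\Phi$ in the weak-$*$ topology. The compact operators $h_{\Phi_j^*}$ converge boundedly to the compact operator $h_{T^*}$ in the weak operator topology. Hence they converge weakly in the space of compact operators.

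By Mazur's theorem, some convex combination $\Phi^{(1)}$ of the $\Phi_j$ satisfies $\|h_{T^*}-h_{\Phi^{(1)*}}\|\le\frac12\|h_{T^*}\|$. Repeat the argument with $T-P_\mu\Phi^{(1)}$, and continue in this way. We obtain a uniformly convergent series $\sum_k\Phi^{(k)}$ whose projection is $T$.
\end{proof}

\section{Big Hankel operators}

We return to the Hardy space and denote the Szeg\H{o} projection by $P$. The big Hankel operator is $H_{T^*}f=(I-P)(T^*f)$. If $d=1$, or if $\cH=\C$, then $H_{T^*}$ and $h_{T^*}$ are simultaneously bounded. We show that this fails in general. As in the counterexample of Mei \cite{Me} for matrix paraproducts, the obstruction is the triangular projection.

\begin{proposition}\label{big}
Let $d\ge2$. For every $n$ there is an $n\times n$ matrix function $\Phi$ on $\Sp$ with $\|\Phi\|_\infty\le1$ such that $T=P\Phi$ satisfies
$$\|h_{T^*}\|\le1,\qquad\log n\lesssim\|H_{T^*}\| .$$
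Consequently, on $H^2(\ell^2)$ there is a bounded operator $h_{T^*}$ for which $H_{T^*}$ is unbounded.
\end{proposition}

\begin{proof}
Let $\theta$ be a non-constant inner function in $\B$, which exists by \cite{Al}. Consider the unimodular functions
$$f_k=\theta^{a_k},\qquad g_j=\big(z_1\bar z_2/|z_1z_2|\big)^{b_j},$$
where $a_k$ and $b_j$ are positive integers. Each $g_j$ is orthogonal to $H^2$.

If $f$ is a polynomial and $b_j>\deg f$, then $P(f\bar g_j)=0$. By approximation, $P(f_k\bar g_j)\to0$ in $L^2$ as $b_j\to\infty$ with $a_k$ fixed. On the other hand, $\theta^a\to0$ weakly as $a\to\infty$, and $f\mapsto(I-P)(gf)$ is compact on $H^2$ for continuous $g$ \cite{CRW}. Since $|f_k|=1$, approximation of $\bar g_j$ in $L^2$ by continuous functions shows that $(I-P)(f_k\bar g_j)\to0$ in $L^2$ as $a_k\to\infty$ with $b_j$ fixed.

Let $f=(f_k)_{k\le n}$ and $g=(g_j)_{j\le n}$, viewed as columns. Choose $b_1,a_1,b_2,a_2,\dots$ successively large. Then $P(fg^*)$ is as close as we please in $L^1(\sigma;\cS^1)$ to
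$$\diag(f_k)\,\Delta_n\,\diag(\bar g_j),$$
where $\Delta_n$ is the lower triangular matrix of ones. The singular values of $\Delta_n$ are the numbers $\big(2\sin\frac{(2k-1)\pi}{4n+2}\big)^{-1}$, $1\le k\le n$. Hence $n\log n\lesssim\|P(fg^*)\|_1$.

Choose $\Phi$ with $\|\Phi\|_\infty\le1$ and $\int_\Sp\tr(\Phi^*P(fg^*))\,d\sigma=\|P(fg^*)\|_1$, and put $T=P\Phi$. Then $\|h_{T^*}\|\le1$. Since $g$ is orthogonal to $H^2(\C^n)$,
$$\la H_{T^*}f,g\ra=\int_\Sp\tr(T^*fg^*)\,d\sigma=\|P(fg^*)\|_1 .$$
As $\|f\|_2\|g\|_2=n$, the first assertion follows. For the second one, take the direct sum of these symbols over $n$.
\end{proof}

\end{document}
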